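\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\norm}{\|}{\|}
\DeclarePairedDelimiter{\inner}{\langle}{\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\poly}{\operatorname{poly}}
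\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Poisson}{\mathrm{Poisson}}
\newcommand{\Update}{\mathsf{Update}}
\newcommand{\Levy}{L\'evy}
\newcommand{\LK}{L\'evy-Khintchine}
\newcommand{\LevyTower}{\textsf{L\'evy-Tower}}
\newcommand{\LevyMinSampler}{\textsf{L\'evy-Min-Sampler}}

\title{A Simple Analysis of the L\'evy-Tower Sketch\\ via a Telescoping Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pettie and Wang proved that for every $f:\R^d\to\C$ of \LK{} form, a linear
sketch of $O(\epsilon^{-2}\log n)$ words, the \LevyTower, estimates the
\emph{$f$-moment}
\[
f(\bx)=\sum_{v\in[n]}f(\bx(v))
\]
with relative error $O(\epsilon)$ whenever $1\le|f(\bx)|\le\poly(n)$.
Their proof locates a good level of the tower by a threshold test and then
controls a complex logarithm at that level.
\begin{itemize}
\item We prove the same theorem with neither step. Our estimator is one fixed
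polynomial of degree four. Its mean is a telescoping sum, and its error is
bounded by a geometric series. This also bounds the mean squared error, which
is stronger than the original constant-probability guarantee.
\item We include a direct proof of their companion theorem, on exact two-word
samplers for incremental streams, that does not use subordinators.
\end{itemize}
Neither proof assumes the \LK{} theorem.
\end{abstract}

\section{Introduction}

Since the work of Flajolet and Martin~\cite{FM85}, many sketches have coped
with a statistic of unknown magnitude by measuring the stream at geometrically
spaced scales. The linear sketches of Alon, Matias, and Szegedy~\cite{AMS99}
and Indyk~\cite{Indyk06} get by with one scale, because their target functions
are homogeneous. Pettie and Wang~\cite{PW,PW-ITCS} brought the two ideas
together in the \LevyTower, a multiscale linear sketch that handles the
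characteristic exponent of any \Levy{} process. Most of their analysis is
spent on finding the right scale. The aim of this paper is to show that it
need not be found.

\begin{definition}[streaming models]
A vector $\bx$ indexed by $[n]$ starts at zero, and $\Update(v,y)$ adds $y$ to
$\bx(v)$. The \emph{$\R^d$-turnstile} model allows any $y\in\R^d$. The
\emph{incremental} model allows real $y>0$.
\end{definition}

We keep the conventions of~\cite{PW}: hash values are supplied by a random
oracle, and a word holds an index or a real number. There are two problems.

\begin{problem}[$f$-moment estimation]
Given $f:\R^d\to\C$, approximate $f(\bx)=\sum_v f(\bx(v))$ in the
$\R^d$-turnstile model.
\end{problem}

\begin{problem}[$G$-sampling]
Given $G:\R_+\to\R_+$, maintain in the incremental model an index that equals
$u$ with probability $G(\bx(u))/G(\bx)$, where $G(\bx)=\sum_v G(\bx(v))$.
\end{problem}

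The earlier work closest to ours is the following.

\begin{description}
\item[Estimating from one level.]
Kane, Nelson, and Woodruff~\cite{KNW10} estimate the support size from a
single level, chosen by a rough estimator. Pettie and Wang~\cite[\S3.2]{PW}
also read a single level. They scan the tower until an empirical mean is at
distance at least $0.12$ from $1$, and rescale its logarithm. Their analysis
uses a tail bound for each level, a union bound over levels, and two estimates
for the complex exponential and logarithm. A case analysis, valid for
sufficiently many repetitions, then shows that the stopping level $W$ satisfies
$2^{-W}|f(\bx)|\in[0.02,0.88]$.

\item[Estimating from all levels.]
For real symmetric $f$ on the integers, Wang~\cite{Wang25} uses a different
sketch, the \textsf{SymmetricPoissonTower}. There a weighted sum over levels
approximates a Gamma integral, which is proportional to the cube root of a
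harmonic moment. Three independent sums are multiplied, and the results are
integrated over frequencies. We borrow from that work the ideas of summing over
all levels and of multiplying independent copies. We multiply \emph{before}
summing, which lets an exact algebraic identity replace the integral.

\item[$G$-sampling.]
Cohen~\cite{Cohen17} realized the weight $1-e^{-sz}$ as the probability that
some update to an element of total value $z$ passes a fresh random test. Cohen
and Geri~\cite{CG19} built approximate samplers on this idea. Pettie and
Wang~\cite{PW,PW-SODA} obtained exact samplers from the first passage times of
subordinators.
\end{description}

\subsection{A New Perspective}\label{sec:perspective}

Write $F=f(\bx)$. Level $k$ of the tower provides independent points on the
unit circle with mean $u_k=e^{-2^{-k}F}$, so any polynomial in $u_k$ can be
estimated without bias. Our starting point is that

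\begin{center}
\emph{since $u_{k-1}=u_k^2$, the number $F$ is a telescoping sum of
polynomials in the $u_k$.}
\end{center}

For example, $b_k=2^k(1-u_k)$ tends to $F$, and
$b_k-b_{k-1}=2^{k-1}(1-u_k)^2$. This is a known series for the logarithm; see
Bradley~\cite{Bradley12}. It just misses what we need. A sample of $1-u_k$ can
have root mean square of order $2^{-k/2}$, so two such factors merely cancel
the weight $2^k$. One step of Richardson extrapolation, from $b_k$ to
$2b_k-b_{k-1}$, supplies a third factor:
\begin{equation}\label{eq:series}
F=\tfrac12(1-u_0)(3-u_0)+\sum_{k\ge1}2^{k-2}(1-u_k)^3(3+u_k).
\end{equation}
Now the noise decays geometrically on both sides of level $\log_2|F|$. The
uninformative levels do no harm, so we estimate every term and add. Estimating
a telescoping sum term by term, with fewer samples for later terms, is the
multilevel Monte Carlo method~\cite{Giles08}. Woodruff, Xie, and
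Zhou~\cite{WXZ26} use telescoping over accuracy levels to reduce bias in
$F_p$-moment estimation.

\subsection{New Results}

The statements below are the two main theorems of~\cite{PW}. Our contribution
is the proof of the first.

\begin{theorem}[\LevyTower, \cref{sec:tower}]\label{thm:tower}
Let $A$ be a $d\times d$ covariance matrix, let $\gamma\in\R^d$, and let $\nu$
be a positive measure on $\R^d$ with $\int\min\{|s|^2,1\}\,\nu(ds)<\infty$. Put
\begin{equation}\label{eq:f}
f(z)=\tfrac12\inner{z,Az}-i\inner{\gamma,z}
+\int_{\R^d}\left(1+i\inner{z,s}\ind{|s|<1}-e^{i\inner{z,s}}\right)\nu(ds).
\end{equation}
For every $\epsilon\in(0,1]$, the \LevyTower{} for $f$ is a mergeable sketch of
$O(\epsilon^{-2}\log n)$ words with the following guarantee. If
$\bx\in(\R^d)^n$ and $1\le|f(\bx)|\le\poly(n)$, then with probability at least
$99/100$ its estimate satisfies
\[
\left|\widehat{f(\bx)}-f(\bx)\right|\le O(\epsilon|f(\bx)|).
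\]
\end{theorem}

The registers and the formula for their means are those of~\cite{PW}, and
\cref{lem:level} rederives what we need about them. The estimator is new. Its
analysis consists of one polynomial identity (\cref{lem:mean}), one
second-moment bound (\cref{lem:size}), and the triangle inequality. It shows
that the root mean squared error is at most $150\,\epsilon|f(\bx)|$.

\begin{theorem}[\LevyMinSampler, \cref{sec:sampler}]\label{thm:sampler}
Let $c,\gamma_0\ge0$, let $\nu$ be a positive measure on $(0,\infty)$ with
$\int\min\{s,1\}\,\nu(ds)<\infty$, and put
\[
G(z)=c\ind{z>0}+\gamma_0z+\int_0^\infty(1-e^{-zs})\,\nu(ds).
\]
In the incremental model there is a two-word sketch, holding the least hash
value $h_*$ seen and the index $v_*$ that produced it, such that whenever
$G(\bx)>0$,
\begin{itemize}
\item $\pr(v_*=u)=G(\bx(u))/G(\bx)$ for all $u\in[n]$, and
\item $h_*\sim\Exp(G(\bx))$.
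\end{itemize}
\end{theorem}

The original proof of \cref{thm:sampler} is already short once a subordinator
with Laplace exponent $G$ is granted. Our gain here is modest: we do without
that process and its passage times. We apply Cohen's test~\cite{Cohen17} to
the points of a Poisson process. Poisson representations of this kind are known
in the theory of exchangeable minima; see Br\"uck, Mai, and
Scherer~\cite{BMS23}.

\subsection{Organization}

\Cref{sec:prelim} constructs the distributions of the hash values.
\Cref{sec:tower} proves \cref{thm:tower}, \cref{sec:sampler} proves
\cref{thm:sampler}, and \cref{sec:conclusion} concludes.
Appendix~\ref{sec:rect} gives a variant of the estimator that neither proof
needs.

\section{Preliminaries: Poisson Samples and Characteristic Exponents}
\label{sec:prelim}

This section is textbook material~\cite{Sato99}. It stands in for the \LK{}
theorem, which~\cite{PW} cites in order to define the sketches.

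A \emph{Poisson sample} $\Pi$ of a measure $\mu$ of finite mass $|\mu|$ is a
multiset of $\Poisson(|\mu|)$ independent points with law $\mu/|\mu|$.
Conditioning on the number of points gives, for measurable $\phi$ with
$|\phi|\le1$,
\begin{equation}\label{eq:poisson}
\E\prod_{p\in\Pi}\phi(p)=\exp\left(-\int(1-\phi)\,d\mu\right),
\end{equation}
since the left side is $e^{-|\mu|}\sum_{r\ge0}(\int\phi\,d\mu)^r/r!$. If $\mu$
is a countable sum of finite measures, let $\Pi$ be the union of independent
samples of the summands. By independence and monotone convergence,
\eqref{eq:poisson} still holds for $[0,1]$-valued $\phi$.

\begin{lemma}\label{lem:exist}
For $f$ as in \eqref{eq:f} and $t>0$, there is a random vector $X_t\in\R^d$
such that $\E e^{i\inner{z,X_t}}=e^{-tf(z)}$ for all $z\in\R^d$.
\end{lemma}

\begin{proof}
For $\delta\in(0,1)$, let $\nu_\delta$ be the restriction of $\nu$ to
$|s|>\delta$, a finite measure, and define $f_\delta$ by \eqref{eq:f} with
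$\nu_\delta$ in place of $\nu$. Add the points of a Poisson sample of
$t\nu_\delta$ to an independent Gaussian vector with covariance $tA$ and mean
$t\gamma-t\int_{|s|<1}s\,\nu_\delta(ds)$. By \eqref{eq:poisson}, the sum has
characteristic function $e^{-tf_\delta}$.

The integrand in \eqref{eq:f} has modulus at most $(2+|z|^2)\min\{|s|^2,1\}$.
By dominated convergence, $f$ is continuous and $f_\delta\to f$ pointwise as
$\delta\to0$. Now apply \Levy's continuity
theorem~\cite[Proposition~2.5]{Sato99}: a pointwise limit of characteristic
functions that is continuous at $0$ is a characteristic function.
\end{proof}

\section{The \LevyTower}\label{sec:tower}

Fix $\bx$, and write $F=f(\bx)$ and $\lambda=\log_2|F|$. By hypothesis
$0\le\lambda\le K$ for a known integer $K=O(\log n)$. For a complex random
variable $Z$, let $\norm{Z}=(\E|Z|^2)^{1/2}$.

\subsection{\LevyTower{} Sketches}

\begin{definition}[\LevyTower{} \cite{PW}]
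For each $v\in[n]$ and each \emph{column} $j\ge1$, the oracle supplies vectors
$(X^{(v,j)}_{2^{-k}})_{k\ge0}$, each distributed as in \cref{lem:exist}.
Different pairs $(v,j)$ are independent. The register of \emph{level} $k$ and
column $j$ is $S_k^{(j)}$, initially zero.
\begin{description}
\item[$\Update(v,y)$:] add $\inner{y,X^{(v,j)}_{2^{-k}}}$ to each register
$S_k^{(j)}$, modulo $2\pi$.
\end{description}
\end{definition}

\begin{remark}
In~\cite{PW} the vectors for a given $(v,j)$ are read off one path of a \Levy{}
process. Our proof allows any dependence between levels, so it covers this
choice as well as independent levels.
\end{remark}

Sketches are merged by adding registers. As in~\cite{PW}, only a finite part of
the infinite array is stored. Given $m\ge1$, we keep the first $4\floor{m_k}$
registers of level $k$, where
\[
m_k=m\cdot\min\{1,2^{(K-k)/2}\}.
\]
This takes at most $4\sum_{k\ge0}m_k\le4m(K+4)$ words.

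\begin{lemma}\label{lem:level}
For each $k$, the variables $Z_k^{(j)}=e^{iS_k^{(j)}}$, $j\ge1$, are
i.i.d.\ with mean $u_k=e^{-2^{-k}F}$, and
$\norm{1-Z_k^{(j)}}^2\le2\cdot2^{\lambda-k}$.
\end{lemma}

\begin{proof}
The columns are independent by construction. By linearity and independence
over $v$,
\[
\E Z_k^{(j)}=\prod_{v\in[n]}\E e^{i\inner{\bx(v),X^{(v,j)}_{2^{-k}}}}
=\prod_{v\in[n]}e^{-2^{-k}f(\bx(v))}=u_k.
\]
Hence $|u_k|\le1$, that is, $\re F\ge0$. Since $|Z_k^{(j)}|=1$,
\[
\E|1-Z_k^{(j)}|^2=2\re(1-u_k)=2\re\int_0^{2^{-k}}Fe^{-tF}\,dt
\le2\cdot2^{-k}|F|.\qedhere
\]
\end{proof}

\subsection{Estimation of \LevyTower}

In each term of \eqref{eq:series}, replace the occurrences of $u_k$ by
independent samples:
\begin{align*}
T_0&=\tfrac12(1-Z_0^{(1)})(3-Z_0^{(2)}),\\
T_k&=2^{k-2}(1-Z_k^{(1)})(1-Z_k^{(2)})(1-Z_k^{(3)})(3+Z_k^{(4)})
\qquad(k\ge1).
\end{align*}

\begin{lemma}\label{lem:mean}
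$\sum_{k\ge0}\E T_k=F$.
\end{lemma}

\begin{proof}
Let $g_k=2^{k-1}(1-u_k)(3-u_k)$, so that $\E T_0=g_0$. Evaluate the identity
\[
(1-u)^3(3+u)=3-8u+6u^2-u^4=2(1-u)(3-u)-(1-u^2)(3-u^2)
\]
at $u=u_k$ and multiply by $2^{k-2}$. As $u_k^2=u_{k-1}$, this gives
$\E T_k=g_k-g_{k-1}$ for $k\ge1$. The partial sums are therefore the $g_k$.
They tend to $F$, because $2^k(1-u_k)\to F$ and $u_k\to1$.
\end{proof}

\begin{lemma}\label{lem:size}
$\norm{T_k}\le8|F|\cdot2^{-|k-\lambda|/2}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
For $k\le\lambda$, which includes $k=0$, use
$|T_k|\le8\cdot2^k=8|F|\cdot2^{k-\lambda}$. For $k>\lambda$, use
$|3+Z_k^{(4)}|\le4$, independence, and \cref{lem:level}:
\[
\norm{T_k}\le2^k\norm{1-Z_k^{(1)}}^3\le2^k(2\cdot2^{\lambda-k})^{3/2}
=\sqrt8\,|F|\cdot2^{(\lambda-k)/2}.\qedhere
\]
\end{proof}

\begin{algorithm}[htbp]
\DontPrintSemicolon
\For{each level $k\ge0$ with $m_k\ge1$}{
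  Split the stored registers of level $k$ into $\floor{m_k}$ blocks of four\;
  $Y_k\gets$ the average, over these blocks, of the formula defining $T_k$\;
}
\Return{$\widehat F=\sum_kY_k$}\tcp*{$Y_k=0$ when $m_k<1$}
\caption{\textsf{Telescoping-Estimator}}\label{alg:est}
\end{algorithm}

\begin{theorem}\label{thm:mse}
If $1\le|F|\le2^K$, the output of Algorithm~\ref{alg:est} satisfies
$\norm{\widehat F-F}\le150|F|/\sqrt m$.
\end{theorem}

\begin{proof}
Let $b>0$, and let $Y$ be the average of $\floor b$ independent copies of a
random variable $T$, with $Y=0$ if $b<1$. Then
\begin{equation}\label{eq:avg}
\norm{Y-\E T}\le\sqrt{2/b}\,\norm T.
\end{equation}
Indeed, if $b\ge1$ the left side is at most $\norm T/\sqrt{\floor b}$ and
$\floor b\ge b/2$, while if $b<1$ it equals $|\E T|\le\norm T$. Since
$\lambda\le K$, we have $m_k\ge m2^{-|k-\lambda|/2}$. Therefore
\begin{align*}
\norm{\widehat F-F}
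&\le\sum_{k\ge0}\norm{Y_k-\E T_k}
&&\text{(\cref{lem:mean}, triangle inequality)}\\
&\le\sqrt{2/m}\,\sum_{k\ge0}2^{|k-\lambda|/4}\norm{T_k}
&&\text{(by \eqref{eq:avg} with $b=m_k$)}\\
&\le\frac{8\sqrt2\,|F|}{\sqrt m}\sum_{k\ge0}2^{-|k-\lambda|/4}.
&&\text{(\cref{lem:size})}
\end{align*}
The last sum is at most $2/(1-2^{-1/4})<13$, and $8\sqrt2\cdot13<150$.
\end{proof}

\begin{proof}[Proof of \cref{thm:tower}]
Take $m=\ceil{\epsilon^{-2}}$, so the space is $O(\epsilon^{-2}\log n)$ words.
By \cref{thm:mse} and Markov's inequality for $|\widehat F-F|^2$, the error
exceeds $1500\,\epsilon|F|$ with probability at most $1/100$.
\end{proof}

\section{The \LevyMinSampler}\label{sec:sampler}

Let $\nu'$ be $\nu$ together with an atom of mass $c$ at $s=\infty$. With the
convention $e^{-\infty}=0$, we have
$G(z)=\gamma_0z+\int(1-e^{-zs})\,\nu'(ds)$ for $z>0$. The measure $\nu'$ is
finite on each $(\delta,\infty]$ with $\delta>0$, so $dt\,\nu'(ds)$ is a
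countable sum of finite measures on $\R_+\times(0,\infty]$.

\begin{definition}[Poisson form of the sampler]
The oracle supplies independent Poisson samples $\Pi_v$ of $dt\,\nu'(ds)$, one
for each $v\in[n]$. The state $(v_*,h_*)$ starts at $(\perp,\infty)$.
\begin{description}
\item[$\Update(v,\Delta)$:] With fresh randomness, draw $E\sim\Exp(\gamma_0\Delta)$
and \emph{hit} each $(t,s)\in\Pi_v$ independently with probability
$1-e^{-s\Delta}$. The hash value $H$ is the infimum of $E$ and the
$t$-coordinates of the points hit. If $H<h_*$, store $(v,H)$.
\end{description}
Here an $\Exp(0)$ variable equals $\infty$.
\end{definition}

\begin{proof}[Proof of \cref{thm:sampler}]
Let $h_v$ be the least hash value among the updates to $v$, or $\infty$ if
there are none. Suppose their increments sum to $z=\bx(v)>0$. A point $(t,s)$
is missed by all of them with probability $e^{-sz}$, and all their variables
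$E$ are at least $h$ with probability $e^{-h\gamma_0z}$. Hence for $h>0$,
\begin{align*}
\pr(h_v\ge h)
&=e^{-h\gamma_0z}\,\E\prod_{(t,s)\in\Pi_v,\ t<h}e^{-sz}
&&\text{(conditioning on $\Pi_v$)}\\
&=\exp\left(-h\gamma_0z-h\int(1-e^{-sz})\,\nu'(ds)\right)=e^{-hG(z)}.
&&\text{(by \eqref{eq:poisson})}
\end{align*}
Thus the $h_v$ are independent with $h_v\sim\Exp(G(\bx(v)))$. Their minimum
$h_*$ is $\Exp(G(\bx))$, it is attained at a unique index almost surely, and
\[
\pr(v_*=u)=\int_0^\infty G(\bx(u))\,e^{-hG(\bx)}\,dh
=\frac{G(\bx(u))}{G(\bx)}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The accuracy of the \LevyTower{} follows from two facts: its registers
represent points on the unit circle, and those at level $k$ have mean
$e^{-2^{-k}F}$. The series \eqref{eq:series} turns these facts into an
estimator that makes no data-dependent choice and does not depend on $f$ or
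$d$. We have not optimized the constant in \cref{thm:mse}. It would be
interesting to know how close a polynomial estimator can come to the best
variance attainable from the same registers.

\appendix

\section{Estimation from a Rectangular Tower}\label{sec:rect}

Pettie and Wang store equally many registers on each of $O(\log n)$ levels.
Algorithm~\ref{alg:est} reads no level above $K+2\log_2m$, so for
$\epsilon\ge1/\poly(n)$ it runs on such a rectangle unchanged. For completeness,
we show that a rectangle suffices for every $\epsilon$.

Take $K\ge\lambda+2$, and suppose that only levels $0,\ldots,K$ are stored,
with $4m$ registers each for an integer $m$. As in \cref{lem:level},
$|1-u_K|\le2^{-K}|F|\le1/4$, so $F=2^K\sum_{r\ge1}(1-u_K)^r/r$ by the power
series of the logarithm. The first two terms add up to $g_K$. The part of
\eqref{eq:series} that lies above level $K$ is therefore
\[
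F-g_K=\sum_{r\ge3}\E R_r,
\qquad\text{where}\quad
R_r=\frac{2^K}{r}\prod_{j=1}^r(1-Z_K^{(j)}).
\]
Level $K$ provides $\floor{4m/r}$ independent copies of $R_r$. For each
$3\le r\le4m$, add their average to $Y_0+\cdots+Y_K$. By \cref{lem:level},
$\rho=\norm{1-Z_K^{(1)}}$ satisfies $2^K\rho^2\le2|F|$ and $\rho^2\le1/2$. By
\eqref{eq:avg} with $b=4m/r$, the new terms contribute at most
\[
\sum_{r\ge3}\sqrt{\frac{r}{2m}}\cdot\frac{2^K\rho^r}{r}
\le\frac{2|F|}{\sqrt{6m}}\sum_{r\ge3}2^{-(r-2)/2}
\le\frac{2|F|}{\sqrt m}
\]
to the error. The terms with $k\le K$ are bounded as before, so \cref{thm:mse}
holds for this estimator with $152$ in place of $150$.

\end{document}
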